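\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Sharp entanglement thresholds for the geometric phase of
Everett's relative quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric phase of Everett's relative states signals entanglement in
pure bipartite states, but for mixed states it also responds to classical
correlations. We determine exactly how large this response can be, with no
assumption on the dimension of the system that carries the phase. For three
filtering states on a Bloch sphere we obtain a tight separability bound,
which every entangled pure state violates for suitable triples. It can be
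tested in three-particle interferometry without ancillary entanglement. For
the Uhlmann holonomy we show that a separable state carries at most one
eighth of the pure-state phase per unit area of the Bloch sphere, and that
this constant is optimal. We also find all the ways in which this phase can
be shared among several receivers.
\end{abstract}

\section*{Introduction}
The phase that Pancharatnam \cite{pancharatnam} assigned to a cycle of
polarization states is the argument of a product of overlaps, the Bargmann
invariant \cite{bargmann}. Sj\"oqvist \cite{sjoqvist09} evaluated it on
Everett's relative states \cite{everett}, which are the states left in one
subsystem by filtering measurements on the other. For a pure bipartite state
this phase vanishes unless there is entanglement, and it can be measured by
an iterative scheme that consumes Bell pairs. For mixed states he proposed
the Uhlmann holonomy \cite{uhlmann}, and observed that it is nontrivial for
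separable states as well. A later variant \cite{sjoqvist10} does vanish on
separable states. However, it is defined through a decomposition that attains
the entanglement of formation, and its proposed measurement needs an ancilla
that labels this decomposition. Bargmann invariants have since been used to
witness coherence and imaginarity \cite{oszmaniec,fernandes,wagner}, to decide
qubit state conversion \cite{tao}, and to detect entanglement through global
invariants and permutation witnesses \cite{zhang,denker}.

Here we ask how much relative state geometric phase classical correlations
can generate. A threshold is the natural form of answer: separable states
have nonempty interior \cite{zyczkowski}, so an analytic function of the state
cannot vanish on all of them without vanishing identically. We find the
optimal threshold for finite triangles, Eq.~(\ref{eq:main}), and for the
Uhlmann phase, Eq.~(\ref{eq:uhl}). We then find the optimal monogamy
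relations, Eq.~(\ref{eq:mono}). The closest results known to us are the
separability and monogamy bounds on the volume of the steering ellipsoid
\cite{jevtic,milne,cheng}, which apply to qubits only. Our thresholds follow
from positivity of the partial transpose (PPT) \cite{peres}, so they detect
no state that this criterion misses. What is new is the exact range of
geometric phases that is open to separable states.

\section*{Geometric phase of mixed relative states}
Let Alice and Bob share a state $\varrho$ on
$\mathcal H_1\otimes\mathcal H_2$. The dimensions are finite but arbitrary,
except in the oscillator examples. We take $\mathcal H_1$ to be the support
of $\rho_1=\Tr_2\varrho$. Bob's normalized state relative to Alice's outcome
$\phi$ is
$\sigma(\phi)=\bra\phi\varrho\ket\phi/\bra\phi\rho_1\ket\phi$.
For a sequence $L:\phi_1,\ldots,\phi_N$, we write $\sigma_j=\sigma(\phi_j)$
and
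\begin{equation}
\Delta=\Tr(\sigma_N\cdots\sigma_2\sigma_1)=|\Delta|e^{i\gamma}.
\end{equation}
If $\varrho$ is pure, $\gamma$ is the phase introduced in
Ref.~\cite{sjoqvist09}.

We compare $\varrho$ with a pure state that has the same marginal. Let
$\Psi\in\mathcal H_1\otimes\mathcal H_0$ purify $\rho_1$, with
$\dim\mathcal H_0=\dim\mathcal H_1$, and let
$\ket{\omega(\phi)}\propto\langle\phi\ket\Psi$ be its normalized relative
states. The map $\phi\mapsto\omega$ is a bijection of rays, induced by an
antilinear operator. The overlaps
\begin{equation}
|\langle\omega_j\ket{\omega_k}|^2=
\frac{|\bra{\phi_j}\rho_1\ket{\phi_k}|^2}
{\bra{\phi_j}\rho_1\ket{\phi_j}\bra{\phi_k}\rho_1\ket{\phi_k}}
\label{eq:overlap}
\end{equation}
depend only on Alice's local data. A purification of $\varrho$ also purifies
$\rho_1$. Hence there is an isometry
$V:\mathcal H_0\to\mathcal H_2\otimes\mathcal H_3$ such that the channel
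$\Lambda(Y)=\Tr_3VYV^\dagger$ satisfies
\begin{equation}
\varrho=(\mathrm{id}\otimes\Lambda)(\ket\Psi\bra\Psi),\qquad
\sigma(\phi)=\Lambda\big(\ket{\omega(\phi)}\bra{\omega(\phi)}\big).
\end{equation}
Thus $\varrho$ is the Choi matrix of $\Lambda$, up to an invertible operator
on $\mathcal H_1$. If $\varrho$ is separable, or merely PPT, then
$Y\mapsto\Lambda(Y)^T$ is also a channel. Conversely, a measure-and-prepare
channel $\Lambda$ yields a separable $\varrho$ with marginal $\rho_1$.

Now let $L$ consist of three distinct states in a two-dimensional subspace of
$\mathcal H_1$. Then $\omega_1,\omega_2,\omega_3$ lie on a Bloch sphere. Let
$S$ be the area of the flat triangle formed by their Bloch vectors. Its sides
are $2(1-|\langle\omega_j\ket{\omega_k}|^2)^{1/2}$. Our first result is that
every PPT state, and hence every separable state, satisfies
\begin{equation}
|\Delta|\,|\sin\gamma|\le\frac{S}{12\sqrt3}.
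\label{eq:main}
\end{equation}
For every $\rho_1$ and every such $L$, some separable state attains equality.

To prove this, we first separate the triangle from the state. Let
$\theta\le\pi/2$ be the angular radius of the circle through the three Bloch
vectors. In a suitable basis,
$\ket{\omega_j}=\cos\frac\theta2\ket0+e^{i\alpha_j}\sin\frac\theta2\ket1$.
Put $A=\Lambda(\ket0\bra0)$, $B=\Lambda(\ket0\bra1)$, and
$C=\Lambda(\ket1\bra1)$. Then
\begin{equation}
\sigma_j=\bar\sigma+\sin\theta\,(\cos\alpha_j\,B_x+\sin\alpha_j\,B_y),
\qquad \bar\sigma=\cos^2\tfrac\theta2\,A+\sin^2\tfrac\theta2\,C,
\end{equation}
where $B_x=\frac12(B+B^\dagger)$ and $B_y=\frac1{2i}(B-B^\dagger)$. The
expression $2i\im\Delta=\Tr\sigma_1[\sigma_3,\sigma_2]$ is trilinear and
totally antisymmetric, so it equals $\pm2S\Tr\bar\sigma[B_x,B_y]$. Since
$[B_x,B_y]=\frac i2[B,B^\dagger]$, we obtain
\begin{equation}
|\im\Delta|=\tfrac12S|\tau|,\qquad \tau=\Tr\bar\sigma[B,B^\dagger].
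\label{eq:tau}
\end{equation}

It remains to show that $|\tau|\le1/K$, where $K=6\sqrt3=10.392\ldots$. For a
PPT state,
\begin{equation}
\begin{pmatrix}A&B\\B^\dagger&C\end{pmatrix}\ge0,\qquad
\begin{pmatrix}A&B^\dagger\\B&C\end{pmatrix}\ge0,\qquad \Tr A=\Tr C=1.
\label{eq:blocks}
\end{equation}
These conditions are invariant under $B\leftrightarrow B^\dagger$ and under
$A\leftrightarrow C$. It is therefore enough to prove that
$\Tr A[B,B^\dagger]\le1/K$. By adding white noise and taking a limit, we may
assume $A>0$. We work in an eigenbasis of $A$, with eigenvalues $a_i$, where
\begin{equation}
\Tr A[B,B^\dagger]=\sum_{ij}(a_i-a_j)|B_{ij}|^2 .
\label{eq:comm}
\end{equation}
The Schur complements in Eq.~(\ref{eq:blocks}) give
$C\ge B^\dagger A^{-1}B$ and $C\ge BA^{-1}B^\dagger$. We weight the $k$th
diagonal elements of these two inequalities by $q(a_k)$ and $1-q(a_k)$,
respectively, and sum over $k$. For any function $q$ with values in $[0,1]$,
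this gives
\begin{equation}
1\ge\sum_{ij}h(a_i,a_j)|B_{ij}|^2,\qquad
h(a,b)=\frac{q(b)}a+\frac{1-q(a)}b .
\label{eq:weights}
\end{equation}
Choose $q=1$ on $(0,0.3]$, $q=\frac23$ on $(0.3,0.5]$, and $q=0$ on
$(0.5,1]$. We claim that $h(a,b)\ge K(a-b)$ whenever $a>b>0$ and $a+b\le1$.
There are five cases.
\begin{enumerate}
\item If $a\le0.3$, then $h=1/a\ge10/3>0.3K$.
\item If $b\le0.3<a\le0.5$, then
$h+Kb\ge2+\frac1{3b}+Kb\ge2+2\sqrt{K/3}>5.7>Ka$.
\item If $0.3<b<a\le0.5$, then $h+Kb\ge\frac43+\frac1{3b}+Kb$. The right-hand
side increases for $b\ge0.3$, and at $b=0.3$ it exceeds $5.5>Ka$.
\item If $b>0.3$ and $a>0.5$, then $a<0.7$ and $a-b\le1-2b$. Moreover,
$h+2Kb\ge\frac{20}{21}+\frac1b+2Kb$. The right-hand side increases for
$b\ge0.3$, and at $b=0.3$ it exceeds $10.5>K$.
\item If $b\le0.3$ and $a>0.5$, then $h=1/a+1/b$. With $y=(a-b)/(a+b)$, we
have $(a-b)/h=\frac14(a+b)^2y(1-y^2)\le1/K$.
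\end{enumerate}
The terms of Eq.~(\ref{eq:comm}) with $a_i\le a_j$ are nonpositive, and
$h\ge0$. Comparison with Eq.~(\ref{eq:weights}) now proves
Eq.~(\ref{eq:main}).

To attain the bound, let $\Lambda$ measure the phase $\alpha$ with the
operators $\ket{e_\alpha}\bra{e_\alpha}\,d\alpha/2\pi$ and prepare
$\ket{b_\alpha}$, where
\begin{equation}
\ket{e_\alpha}=\ket0+e^{i\alpha}\ket1,\qquad
\ket{b_\alpha}=\sum_{n=0}^{d-1}\sqrt{a_n}\,e^{in\alpha}\ket n .
\label{eq:mp}
\end{equation}
If $\dim\mathcal H_0>2$, one further outcome completes the measurement. We
find $A=C=\sum_na_n\ket n\bra n$ and
$B=\sum_n\sqrt{a_na_{n+1}}\ket n\bra{n+1}$. For $d=2$ and
$a_0-a_1=1/\sqrt3$, this gives $\tau=a_0a_1(a_0-a_1)=1/K$ for every $\theta$.

Let us see what a violation means. If $\varrho$ is pure, $\Lambda$ is
isometric and $\tau=\cos\theta$. Every entangled pure state therefore
violates Eq.~(\ref{eq:main}) on all triangles with $\cos\theta>1/K$, by a
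factor that tends to $6\sqrt3$ as $\theta\to0$. For a mixed state, the proof
used only the restriction of $\varrho$ to the span of $L$. A violation shows
that this qubit--qudit state is not PPT, and such states are distillable
\cite{dur}.

The size of the violation also bounds the amount of entanglement. Let Alice
hold a qubit, and let $\mathcal C$ be the concurrence, that is, the convex
roof of $2\sqrt{\det\rho_1}$ \cite{wootters}. Then
\begin{equation}
\mathcal C(\varrho)\ge2\sqrt{\det\rho_1}
\left(\frac{2|\im\Delta|}S-\frac18\right).
\label{eq:conc}
\end{equation}
To see this, note that an optimal decomposition of $\varrho$ consists of
vectors $(1\otimes E_l)\ket\Psi$, where the $E_l$ are Kraus operators of
$\Lambda$. Put $f_l=E_l\ket0$ and $g_l=E_l\ket1$. Then
$\mathcal C=2\sqrt{\det\rho_1}\,\mathcal E$, where $\mathcal E=\sum_l\epsilon_l$
and $\epsilon_l^2=\|f_l\|^2\|g_l\|^2-|\langle f_l\ket{g_l}|^2$. Let $X$ be the
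off-diagonal part of $B=\sum_l\ket{f_l}\bra{g_l}$ in an eigenbasis of $A$. Its
operator norm is at most the Hilbert--Schmidt norm of $B$, which is at most
$1$. Define $u=\Tr AXX^\dagger$, $v=\Tr AX^\dagger X$, and $w=\min(u,v)$. Then
$u-v=\Tr A[B,B^\dagger]$. Since $a_i+a_j\le1$ for $i\neq j$,
\begin{equation}
u+v\le\Tr X^\dagger B=\sum_l\bra{g_l}X^\dagger\ket{f_l}
\le\sum_l\Big(\|g_l\|\min\{\|Xf_l\|,\|X^\dagger f_l\|\}+\epsilon_l\Big)
\le\sqrt w+\mathcal E .
\end{equation}
In the third step we split $g_l$ into its components parallel and orthogonal
to $f_l$, and in the last we used the Cauchy--Schwarz inequality. It follows
that $|u-v|=u+v-2w\le\sqrt w-2w+\mathcal E\le\frac18+\mathcal E$. The same
argument applies to $\Tr C[B,B^\dagger]$. Thus $|\tau|\le\frac18+\mathcal E$,
which is Eq.~(\ref{eq:conc}).

\section*{Physical realization}
Equation (\ref{eq:main}) can be tested with a single fixed measurement on
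Bob's side. The parties take three independent copies of $\varrho$. Alice
filters the $j$th copy with $\ket{\phi_j}\bra{\phi_j}$, and tells Bob to keep
the run if all three filters succeed. Bob then holds
$\sigma_1\otimes\sigma_2\otimes\sigma_3$. He measures the cyclic shift
$Z\ket{x,y,z}=\ket{z,x,y}$, whose expectation value is $\Delta$. This is the
cycle test of Refs.~\cite{ekert,oszmaniec}, and the phase of $\Delta$ has been
observed in three-photon interference \cite{menssen}.

Let $P_0$ and $P_\pm$ be the probabilities of the eigenvalues $1$ and
$e^{\pm2\pi i/3}$ of $Z$. Then
$\Delta=P_0+e^{2\pi i/3}P_++e^{-2\pi i/3}P_-$, and Eq.~(\ref{eq:main}) becomes
\begin{equation}
|P_+-P_-|\le\frac S{18}.
\label{eq:test}
\end{equation}
Alice finds $S$ from her own marginal by Eq.~(\ref{eq:overlap}). For a
separable state, Hoeffding's inequality shows that the frequencies in $m$
accepted runs violate Eq.~(\ref{eq:test}) by more than $\delta$ with
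probability at most $2e^{-m\delta^2/2}$.

Unlike the scheme of Ref.~\cite{sjoqvist09}, this one uses no Bell pairs and
no iteration. The price is that Bob must process three copies jointly. He
needs no reference frame shared with Alice, and no knowledge of $\varrho$ or
of its dimension.

\section*{Examples}
We add noise to the two examples of Ref.~\cite{sjoqvist09}. The first is
\begin{equation}
\varrho=p\ket{\Psi_\lambda}\bra{\Psi_\lambda}+(1-p)\,\rho_1\otimes\tfrac12\hat1,
\qquad
\ket{\Psi_\lambda}=\cos\tfrac\lambda2\ket{00}+\sin\tfrac\lambda2\ket{11},
\end{equation}
with $0<\lambda<\pi$. Here $\Lambda$ is a depolarizing channel, and
$\tau=p^3\cos\theta$. Take $\lambda=\pi/2$, and let $L$ consist of one
eigenstate of each Pauli operator. Then $S=\sqrt3/2$ and
$\cos\theta=1/\sqrt3$, so that $|\im\Delta|=p^3/4$, while the separable bound
is $1/24$. Entanglement is certified for $p>6^{-1/3}\approx0.550$. With
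smaller triangles the threshold approaches $K^{-1/3}\approx0.458$. The test
thus reaches Werner states with $p\le\frac12$, which cannot be steered by
projective measurements \cite{wiseman}. It does not reach the separability
boundary $p=\frac13$.

The second example is the two-mode squeezed state
$\ket{\Psi_r}\propto\sum_n\tanh^n(r)\ket{nn}$, $r>0$, with Bob's mode sent
through a lossy line of transmissivity $\eta$. Let Alice filter on three
states $\ket0+z_j\ket1$ with $|z_j|\tanh r=\tan\frac\theta2$. Then
$A=\ket0\bra0$, $B=\sqrt\eta\ket0\bra1$, and
$C=(1-\eta)\ket0\bra0+\eta\ket1\bra1$, which gives
\begin{equation}
\tau=\eta\,[1-\eta(1-\cos\theta)] .
\end{equation}
For $\theta=\pi/3$, Eq.~(\ref{eq:main}) is violated for all $\eta\ge0.102$,
however weak the squeezing.

\section*{Uhlmann case}
We turn to the mixed-state extension proposed in Ref.~\cite{sjoqvist09}. For
faithful $\sigma_j$, put $W_1=\sqrt{\sigma_1}$ and $W_{j+1}=M_jW_j$, where
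$M_j$ is the positive solution of $M_j\sigma_jM_j=\sigma_{j+1}$. Equivalently,
$W_{j+1}W_{j+1}^\dagger=\sigma_{j+1}$ and $W_j^\dagger W_{j+1}>0$. Then
$W_N=\sqrt{\sigma_N}\,U$, where $U$ is the holonomy of that reference. The
associated Uhlmann phase is $\gamma_U=\arg\Tr W_1^\dagger W_N$.

Let $\phi(x_1,x_2)$ be a smooth surface in Alice's ray space, and let $G_\mu$
be a Hermitian solution of $\partial_\mu\sigma=G_\mu\sigma+\sigma G_\mu$. For
the triangle $L:(0,\varepsilon),(0,0),(\varepsilon,0)$, we have
$\Tr W_1^\dagger W_3=\Tr\sigma_2M_1^{-1}M_2$. The factors
$M_1^{-1}=1+\varepsilon G_2+O(\varepsilon^2)$ and
$M_2=1+\varepsilon G_1+O(\varepsilon^2)$ are Hermitian, so the imaginary part
of this trace is that of $\Tr\sigma_2(M_1^{-1}-1)(M_2-1)$. Hence
\begin{equation}
\gamma_U=\tfrac12\varepsilon^2F+O(\varepsilon^3),\qquad
F=-2\kappa,\qquad\kappa=\im\Tr\sigma G_1G_2 .
\label{eq:curv}
\end{equation}
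The phase per unit area $F$ is the mean Uhlmann curvature \cite{carollo}. The
last two formulas define $F$ also when $\sigma$ is not faithful, since the
free block of $G_\mu$ on the kernel of $\sigma$ does not contribute.

At a given point, let $\ket{\xi_\mu}$ be the part of $\partial_\mu\ket\omega$
orthogonal to $\ket\omega$. Choose the coordinates so that
$\re\langle\xi_\mu\ket{\xi_\nu}=\delta_{\mu\nu}$, and put
$\beta=\im\langle\xi_1\ket{\xi_2}\in[-1,1]$. The pure state $\Psi$ has
curvature $F_\Psi=-2\beta$. Our second result is that every PPT state satisfies
\begin{equation}
|\kappa|\le\tfrac18\Big(1+\sqrt{1-\beta^2}\Big),
\label{eq:uhl}
\end{equation}
and that for each $\beta$ the right-hand side is the supremum over separable
states. On a Bloch sphere, as on any complex curve, we have $|\beta|=1$ and
therefore
\begin{equation}
|F|\le\tfrac18|F_\Psi| .
\label{eq:eighth}
\end{equation}

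For the proof, put $X=\frac12(G_1+iG_2)$, $u=\Tr\sigma XX^\dagger$, and
$v=\Tr\sigma X^\dagger X$. Then $u-v=\kappa$ and
$u+v=\frac12\Tr\sigma(G_1^2+G_2^2)$. Define
\begin{equation}
\ell(Y,\zeta)=\Tr Y\Lambda(\ket\zeta\bra\omega)
=\bra\omega V^\dagger(Y\otimes\hat1)V\ket\zeta .
\end{equation}
Since
$\partial_\mu\sigma=\Lambda(\ket{\xi_\mu}\bra\omega+\ket\omega\bra{\xi_\mu})$,
we have
$\Tr\sigma G_\mu^2=\frac12\Tr G_\mu\partial_\mu\sigma=\re\ell(G_\mu,\xi_\mu)$.
Summing over $\mu$ gives
\begin{equation}
u+v=\re\big[\ell(X,\zeta_-)+\ell(X^\dagger,\zeta_+)\big],\qquad
\zeta_\mp=\tfrac12(\xi_1\mp i\xi_2).
\label{eq:uv}
\end{equation}
The vectors $\zeta_\mp$ are orthogonal, and
$\|\zeta_\mp\|^2=\frac12(1\pm\beta)$. For any channel, the Cauchy--Schwarz
inequality gives $|\ell(Y,\zeta)|^2\le\|\zeta\|^2\Tr\sigma YY^\dagger$. For a
PPT state we may apply this to the transposed channel and the operator $Y^T$,
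and obtain $|\ell(Y,\zeta)|^2\le\|\zeta\|^2\Tr\sigma Y^\dagger Y$ as well.
(This reordering is familiar from the entanglement criteria of
Ref.~\cite{woelk}.) With $w=\min(u,v)$ and $R=\|\zeta_-\|+\|\zeta_+\|$,
Eq.~(\ref{eq:uv}) now yields $u+v\le R\sqrt w$. Therefore
\begin{equation}
|\kappa|=u+v-2w\le R\sqrt w-2w\le\tfrac18R^2,
\end{equation}
and $R^2=1+\sqrt{1-\beta^2}$.

To see that the bound is optimal, let $\ket0,\ket1,\ket2$ be the unit vectors
along $\omega,\zeta_-,\zeta_+$, omitting any that vanishes. Use the channel of
Eq.~(\ref{eq:mp}) with
$\ket{e_\alpha}=\ket0+e^{i\alpha}\ket1+e^{-i\alpha}\ket2$ and
$a_n\propto3^{-n}$. Then $\Lambda(\ket0\bra1)=B$ and
$\Lambda(\ket0\bra2)=B^\dagger$, so that $X\sigma+\sigma X=RB$. The nonzero
elements of $X$ satisfy
$|X_{n,n+1}|^2=R^2a_na_{n+1}/(a_n+a_{n+1})^2=\frac3{16}R^2$. Hence
$\kappa=\frac3{16}R^2(a_0-a_{d-1})$, which tends to $R^2/8$ as $d\to\infty$.

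Equation (\ref{eq:eighth}) can be integrated over a region of Alice's Bloch
sphere, on which $F_\Psi$ has constant sign. For a separable state, the flux
of $F$ is thus at most one eighth of the flux of $F_\Psi$ in magnitude. The
latter is the phase of Ref.~\cite{sjoqvist09} for the boundary, not reduced
modulo $2\pi$. Because the holonomy is non-Abelian, the flux of $F$ need not
equal the Uhlmann phase of the boundary. The two do agree in the following
family, where the factor $\frac18$ is attained on finite sequences.

Let Alice filter her half of $\Psi_r$ on coherent states $z_j$. The $\omega_j$
are then coherent states $\alpha_j=\tanh(r)z_j^*$, and their geometric phase
$\gamma[\Psi_r(L)]$ is proportional to the enclosed phase space area
\cite{sjoqvist09}. Let $\Lambda$ map the coherent state $\alpha$ to
$D(\mu\alpha)\rho_TD(\mu\alpha)^\dagger$. Here $D$ is the displacement
operator, and $\rho_T\propto s^{2\hat n}$ is thermal with mean occupation
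$\nu^2=s^2/(1-s^2)$. The Uhlmann phase of displaced thermal states was studied
in Ref.~\cite{wang}; for polygons it can be found as follows. Put
$W(\alpha)=D(\alpha)\sqrt{\rho_T}\,D(g\alpha)^\dagger$ with $g=2s/(1+s^2)$. By
the composition law of displacements, with $\delta=\alpha'-\alpha$,
\begin{equation}
W(\alpha)^\dagger W(\alpha')=e^{i(1-g^2)\im\alpha^*\alpha'}
D(g\alpha)\big[\sqrt{\rho_T}D(\delta)\sqrt{\rho_T}D(-g\delta)\big]
D(g\alpha)^\dagger .
\end{equation}
We use $s^{\hat n}\hat a^\dagger s^{-\hat n}=s\hat a^\dagger$ and
$1-gs=g/s-1=1/(2\nu^2+1)$. These show that the bracket is a positive multiple
of the positive operator
$\sqrt{\rho_T}\exp[(\delta\hat a^\dagger+\delta^*\hat a)/(2\nu^2+1)]\sqrt{\rho_T}$.
Parallel transport therefore only multiplies $W$ by phase factors. Since
$\arg\langle\alpha\ket{\alpha'}=\im\alpha^*\alpha'$ and
$1-g^2=(2\nu^2+1)^{-2}$, every polygon satisfies
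\begin{equation}
\gamma_U=\kappa\,\gamma[\Psi_r(L)],\qquad
\kappa=\frac{\mu^2}{(2\nu^2+1)^2}.
\label{eq:gauss}
\end{equation}
The case $\nu=0$ is the pure-state formula. The same $\kappa$ follows from
Eq.~(\ref{eq:curv}), because $X=\mu\hat a/(2\nu^2+1)$ at $\alpha=0$.
Heterodyne detection followed by preparation of a coherent state has
$\nu=\mu$. For $\mu^2=\frac12$, this gives a separable state that carries
exactly one eighth of the pure-state phase on every polygon.

\section*{Multipartite case}
Finally, let Alice share a state with $n$ receivers. Fix a point on her Bloch
sphere, with $\beta=1$, and let $\kappa_j=F_j/F_\Psi$ be the fraction of the
pure-state curvature seen by receiver $j$. Our third result is that every
state satisfies
\begin{equation}
\sum_{j=1}^nc_j(2-c_j)\,\kappa_j\le1
\qquad\text{whenever }c_j\ge0\text{ and }\sum_jc_j\le4 .
\label{eq:mono}
\end{equation}
Conversely, any nonnegative $\kappa_1,\ldots,\kappa_n$ that obey these
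inequalities are attained by a Gaussian state, and are approached in finite
dimensions. Since the inequalities are linear, they also hold for the
corresponding ratios of fluxes.

The proof adapts the commutator argument behind the limits on amplification
and Gaussian cloning \cite{caves,cerf}. Let $V$ now dilate the channel to all
receivers. Put $\psi=V\omega$ and $\chi=V\xi_1$, and let $X_j$ and $v_j$ be
defined as above for receiver $j$. As $\zeta_-=\xi_1$ and $\zeta_+=0$,
Eq.~(\ref{eq:uv}) reads $\kappa_j+2v_j=\re\bra\psi X_j\ket\chi$. With
$X=\sum_jc_jX_j$, it follows that
\begin{equation}
0\le m:=\sum_jc_j(\kappa_j+2v_j)\le\|X^\dagger\psi\| .
\end{equation}
Operators of different receivers commute, so
$\bra\psi[X,X^\dagger]\ket\psi=\sum_jc_j^2\kappa_j$. Moreover,
$\|X\psi\|^2\le(\sum_jc_j\sqrt{v_j})^2\le4\sum_jc_jv_j$. Hence
\begin{equation}
m^2\le\sum_jc_j^2\kappa_j+4\sum_jc_jv_j=2m-\sum_jc_j(2-c_j)\kappa_j .
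\end{equation}
Since $2m-m^2\le1$, this proves Eq.~(\ref{eq:mono}).

For the converse we may assume that all $\kappa_j>0$, because a receiver with
$\kappa_j=0$ can be given the vacuum. Put $c_j=\max(0,1-x/\kappa_j)$. Here
$x=0$ if $n\le4$, and otherwise $x>0$ is fixed by $\sum_jc_j=4$. Then
$c_j(2-c_j)\kappa_j=c_j^2\kappa_j+2xc_j$, so Eq.~(\ref{eq:mono}) gives
\begin{equation}
8x+\sum_jc_j^2\kappa_j\le1 .
\label{eq:dual}
\end{equation}
Choose real numbers $\mu_j,\nu_j$ such that
\begin{equation}
\mu_j=\sqrt{\kappa_j}\,(2\nu_j^2+1)=\sqrt{8x}\,\nu_j+c_j\sqrt{\kappa_j}.
\label{eq:munu}
\end{equation}
This is possible, since the quadratic equation for $\nu_j$ has discriminant
$8x-8\min(x,\kappa_j)\ge0$. By Eq.~(\ref{eq:dual}) and the Cauchy--Schwarz
inequality, $(y\cdot\mu)^2\le(y\cdot\nu)^2+|y|^2$ for all $y\in\mathbb R^n$.
There is thus a real matrix $Q$ with $QQ^T=1+\nu\nu^T-\mu\mu^T$. With
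auxiliary modes $\hat e$ and $\hat f_k$ in the vacuum, the operators
\begin{equation}
\hat b_j=\mu_j\hat a+\nu_j\hat e^\dagger+\sum_kQ_{jk}\hat f_k
\end{equation}
obey the canonical commutation relations. They define a Gaussian channel from
$\hat a$ to $n$ modes, of the kind used for asymmetric cloning
\cite{fiurasek}. On a coherent input $\alpha$, mode $j$ is thermal with
occupation $\nu_j^2$ and displacement $\mu_j\alpha$. By Eqs.~(\ref{eq:gauss})
and (\ref{eq:munu}), receiver $j$ sees exactly the fraction $\kappa_j$.

For a finite-dimensional version, work at $\alpha=0$ and restrict the input
to the span of $\ket0$ and $\ket1$. Let each receiver keep the lowest $d$ Fock
states and map the rest to a flag state. This replaces the convergent series
$\kappa_j=\sum_k(a_k-a_{k+1})|(X_j)_{k,k+1}|^2$, in which $a_k$ are the
thermal probabilities, by a partial sum. The truncated values therefore tend
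to $\kappa_j$ as $d\to\infty$.

We note three consequences. For one receiver, the choices $c_1=1$ and $c_1=4$
give $-\frac18\le\kappa\le1$ for all states. Entanglement can thus enhance the
phase only with the sign it has for pure states. For $n\le4$, the choice
$c_j=1$ gives $\sum_j\kappa_j\le1$, so up to four receivers can at best divide
the pure-state phase among themselves. For $n$ equal shares, the choice
$c_j=\min(1,4/n)$ is optimal by concavity, and the supremum of each share is
\begin{equation}
\kappa_{\max}(n)=\frac1n\quad(n\le4),\qquad
\kappa_{\max}(n)=\frac n{8(n-2)}\quad(n\ge4).
\end{equation}
Five receivers can have $\frac5{24}$ each, which adds up to more than the
pure-state phase. As $n\to\infty$, each share tends to the separable value
$\frac18$.

\section*{Conclusions}
The geometric phase of relative states was known to indicate entanglement for
pure states, and only correlation for mixed states. We have found the exact
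thresholds above which it certifies entanglement in mixed states. The bound
for finite triangles can be tested by local filtering, classical
communication and one three-particle interference measurement. The Uhlmann
phase per unit area of the Bloch sphere is at most one eighth of its
pure-state value for separable states, and its nonnegative shares among any
number of receivers are characterized by Eq.~(\ref{eq:mono}). Two questions
remain open. Equation (\ref{eq:main}) covers triples that span two dimensions,
and we do not know the optimal bound for longer or linearly independent
sequences. We have also not determined the separable range of the Uhlmann
phase of a general finite loop, as opposed to its curvature and flux.

\begin{thebibliography}{99}
\bibitem{pancharatnam} S. Pancharatnam, Proc. Indian Acad. Sci. A \textbf{44},
247 (1956).
\bibitem{bargmann} V. Bargmann, J. Math. Phys. \textbf{5}, 862 (1964).
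\bibitem{sjoqvist09} E. Sj\"oqvist, \emph{Experimentally testable geometric
phase of sequences of Everett's relative quantum states}, arXiv:0903.1564.
\bibitem{everett} H. Everett, Rev. Mod. Phys. \textbf{29}, 454 (1957).
\bibitem{uhlmann} A. Uhlmann, Rep. Math. Phys. \textbf{24}, 229 (1986).
\bibitem{sjoqvist10} E. Sj\"oqvist, \emph{Entanglement-induced geometric phase
of quantum states}, arXiv:0803.2609.
\bibitem{oszmaniec} M. Oszmaniec, D. J. Brod and E. F. Galv\~ao, New J. Phys.
\textbf{26}, 013053 (2024).
\bibitem{fernandes} C. Fernandes, R. Wagner, L. Novo and E. F. Galv\~ao, Phys.
Rev. Lett. \textbf{133}, 190201 (2024).
\bibitem{wagner} R. Wagner, \emph{Bargmann scenarios}, arXiv:2604.18833.
\bibitem{tao} Y.-H. Tao, Y.-X. Wu, B. Xie and L. Zhang, arXiv:2610.04930.
\bibitem{zhang} L. Zhang and B. Xie, arXiv:2601.01858; arXiv:2609.11090.
\bibitem{denker} S. Denker, S. Imai and O. G\"uhne, arXiv:2506.15609.
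\bibitem{zyczkowski} K. \.Zyczkowski, P. Horodecki, A. Sanpera and
M. Lewenstein, Phys. Rev. A \textbf{58}, 883 (1998).
\bibitem{jevtic} S. Jevtic, M. Pusey, D. Jennings and T. Rudolph, Phys. Rev.
Lett. \textbf{113}, 020402 (2014).
\bibitem{milne} A. Milne, S. Jevtic, D. Jennings, H. Wiseman and T. Rudolph,
arXiv:1403.0418.
\bibitem{cheng} S. Cheng, A. Milne, M. J. W. Hall and H. M. Wiseman,
arXiv:1606.02390.
\bibitem{peres} A. Peres, Phys. Rev. Lett. \textbf{77}, 1413 (1996).
\bibitem{dur} W. D\"ur, J. I. Cirac, M. Lewenstein and D. Bru\ss, Phys. Rev. A
\textbf{61}, 062313 (2000).
\bibitem{wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998);
P. Rungta \emph{et al.}, Phys. Rev. A \textbf{64}, 042315 (2001).
\bibitem{ekert} A. K. Ekert \emph{et al.}, Phys. Rev. Lett. \textbf{88},
217901 (2002).
\bibitem{menssen} A. J. Menssen \emph{et al.}, Phys. Rev. Lett. \textbf{118},
153603 (2017).
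\bibitem{wiseman} H. M. Wiseman, S. J. Jones and A. C. Doherty, Phys. Rev.
Lett. \textbf{98}, 140402 (2007).
\bibitem{carollo} A. Carollo, B. Spagnolo and D. Valenti, arXiv:1710.07560.
\bibitem{woelk} S. W\"olk, M. Huber and O. G\"uhne, Phys. Rev. A \textbf{90},
022315 (2014).
\bibitem{wang} X. Wang, X.-Y. Hou, Z. Zhou, H. Guo and C.-C. Chien, SciPost
Phys. Core \textbf{6}, 024 (2023).
\bibitem{caves} C. M. Caves, Phys. Rev. D \textbf{26}, 1817 (1982).
\bibitem{cerf} N. J. Cerf and S. Iblisdir, Phys. Rev. A \textbf{62}, 040301
(2000).
\bibitem{fiurasek} J. Fiur\'a\v sek and N. J. Cerf, Phys. Rev. A \textbf{75},
052335 (2007).
\end{thebibliography}

\end{document}
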